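\documentclass[12pt,a4paper]{amsart}
\usepackage{enumerate}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\numberwithin{equation}{section}

\newcommand{\W}{\mathfrak{W}}
\newcommand{\ad}{\operatorname{ad}}
\newcommand{\Sym}{\operatorname{Sym}}
\newcommand{\Tor}{\operatorname{Tor}}
\newcommand{\Wr}{\operatorname{Wr}}

\begin{document}

\title[Identities of induced modules]{Identities of modules induced from codimension one subalgebras of the Witt algebra}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove the conjecture of Dotsenko and Lopatin that all weak identities of vector fields in the first Weyl algebra follow from the standard identity of degree three. For the remaining tensor density modules we show that the identities are finitely based and, with finitely many exceptions, follow from one explicit identity of degree four.
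\end{abstract}

\maketitle

\section{Introduction and description of the results}\label{s1}

We work over a field $\Bbbk$ of characteristic zero. The number of rows of a partition $\nu$ is written $\ell(\nu)$. The standard polynomial of degree $k$ is $s_k:=\sum_{\tau\in S_k}\mathrm{sgn}(\tau)x_{\tau(1)}\cdots x_{\tau(k)}$.

Let $\W=\Bbbk[t]\partial$ be the {\em Witt algebra}. It has the basis $\mathtt{l}_i=t^{i+1}\partial$, $i\geq -1$, with $[\mathtt{l}_i,\mathtt{l}_j]=(j-i)\mathtt{l}_{i+j}$. For each $\lambda\in\Bbbk$ there is a Lie homomorphism to the first Weyl algebra,
\begin{displaymath}
\pi_\lambda:\W\to A_1,\qquad f\partial\mapsto f\partial+\lambda f'.
\end{displaymath}
Pulling back $\Bbbk[t]$ along $\pi_\lambda$ gives the module of tensor densities of weight $\lambda$. Pulling back $A_1/A_1(t-z)$ gives the module induced from the character $f\partial\mapsto(\lambda-1)f'(z)$ of the codimension one subalgebra $(t-z)\W$.

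A noncommutative polynomial is an {\em identity of $\pi_\lambda$}, or a {\em weak identity}, if it vanishes whenever its variables take values in $\pi_\lambda(\W)$. As $A_1$ is simple, these are the identities of either of the above modules. They are also the identities of the intermediate series modules $t^\alpha\Bbbk[t^{\pm1}]$ over the Virasoro algebra, on which the action is given by the same formula. The {\em consequences} of a set of polynomials are the elements of the two-sided ideal generated by their values on Lie polynomials. A set of identities is a {\em basis} if all identities are its consequences.

Identities of representations were studied systematically by Razmyslov, who in particular found bases for the irreducible representations of $\mathfrak{sl}_2$, see \cite{Ra} and the survey \cite{Dr}. For $\W$, the annihilators of tensor density modules in $U(\W)$ are described in \cite{CM}, and Petukhov \cite{Pe} recently proved that every proper quotient of $U(\W)$ satisfies some weak identity $s_k$. Neither result determines the ideal of identities in the free algebra. It is known that $s_3$ is an identity of $\pi_0$, and Dotsenko and Lopatin conjectured that it is a basis, see \cite[Conjecture~5.3]{DL}. We prove this conjecture and treat all other values of $\lambda$ as well.

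Writing $s_3$ for $s_3(x_1,x_2,x_3)$, put
\begin{align*}
g&:=s_4(\ad x_1,\ad x_2,\ad x_3,\ad x_4)(y),\\
q_\lambda&:=2(1-\lambda)\,s_3\,y+2\lambda\, y\,s_3+\lambda(1-\lambda)\,s_3(\ad x_1,\ad x_2,\ad x_3)(y).
\end{align*}

\begin{theorem}\label{thmmain}
\begin{enumerate}[$($a$)$]
\item\label{main.1} For $\lambda\in\{0,1\}$, the polynomial $s_3$ is a basis of the identities of $\pi_\lambda$.
\item\label{main.2} There is a finite set $\Omega$ of polynomials of degree at most $10$ such that, for every $\lambda\notin\{0,1\}$, the set $\Omega\cup\{g,q_\lambda\}$ is a basis of the identities of $\pi_\lambda$.
\item\label{main.3} For all but finitely many $\lambda$, the polynomial $q_\lambda$ alone is a basis of the identities of $\pi_\lambda$.
\end{enumerate}
\end{theorem}

Mazorchuk and Wiesner \cite{MW} find codimension one subalgebras of the positive part of the Virasoro algebra by solving a system of quadratic equations, and they study the induced modules through leading terms. The leading term of $s_3$ is exactly their quadratic equation. We consider the same system for a {\em free} Lie algebra, where we need to control the ideal of equations and not only its zeros.

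This is formulated as Theorem~\ref{thmsymb} in Section~\ref{s2}. Its linear part, an intermediate step for us, concerns Lie polynomials in vector fields. The surjectivity statement of that part is known, see \cite{DMS} and the related papers \cite{Mo,MS}. The description of the kernel is the question on Lie identities of $\W$ discussed in \cite{DL,DMS}, and we include a full proof. Section~\ref{s3} expresses generators and relations as homology of an explicit complex, and Section~\ref{s4} bounds this homology using two localizations. The two theorems are proved in Sections~\ref{s5} and~\ref{s6}.

\section{Subalgebras of codimension one in a free Lie algebra}\label{s2}

Let $\mathfrak{a}$ be a Lie algebra and $0\neq\alpha\in\mathfrak{a}^*$. The hyperplane $\ker\alpha$ is a subalgebra if and only if all elements
\begin{displaymath}
D(x_1,x_2,x_3):=x_1[x_2,x_3]+x_2[x_3,x_1]+x_3[x_1,x_2]\in\Sym^2\mathfrak{a}
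\end{displaymath}
vanish at $\alpha$. The equations $D_{i,j}=0$ of \cite[Section~2]{MW} are obtained from $D(\mathtt{l}_1,\mathtt{l}_i,\mathtt{l}_j)$.

By an {\em $L$-module} we mean a right module over the operad $L$ of Lie algebras, see \cite{Fr,LV}. This is a sequence $M(n)$, $n\geq0$, of $S_n$-modules. Elements of $M(n)$ are thought of as multilinear expressions of degree $n$ into which Lie monomials can be substituted, and the results of such substitutions are called their {\em values}. For a graded or super vector space $V$ put $M(V):=\bigoplus_n M(n)\otimes_{S_n}V^{\otimes n}$. Tensor products are defined by $(M\otimes M')(V)=M(V)\otimes M'(V)$. Examples are $L$ itself, $\Sym^wL$, $\Lambda^pL$, and the free associative algebra $U=U(L)$.

A partition $\nu$ of $n$ {\em occurs} in $M$ if the corresponding simple $S_n$-module is a summand of $M(n)$. Equivalently, the simple $GL(V)$-module of highest weight $\nu$ is a summand of $M(V)$ for one, and hence any, ordinary vector space $V$ with $\dim V\geq\ell(\nu)$. We use the same word for arbitrary polynomial functors.

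Let $\W^*$ be the span of the functionals $c_i$ dual to $\mathtt{l}_i$. As a $\W$-module, it is induced from the character $\Bbbk c_{-1}$ of $t\W$. The spaces $E(n):=(\W^*)^{\otimes n}$ of multilinear forms on $\W$ form a commutative algebra $E$ in the category of $L$-modules. We give $c_i$ the {\em weight} $-i$ and write $E_w$ for the component of weight $w$. Sending $c_{i_1}\otimes\dots\otimes c_{i_n}$ to $z_1^{i_1+1}\cdots z_n^{i_n+1}$ identifies the $S_n$-module $E_w(n)$ with the homogeneous polynomials of degree $n-w$. This has two standard consequences:
\begin{align}
&\nu\text{ occurs in }E_w(n)\ \Longrightarrow\ \textstyle\sum_i(i-1)\nu_i\leq n-w;\label{shape}\\
&0\neq f\in E_w(n)\text{ alternates in $k$ variables}\ \Longrightarrow\ \textstyle\binom{k}{2}\leq n-w.\label{alt}
\end{align}

Let $\mathfrak{n}$ be the span of $\mathtt{l}_i$, $i\geq1$, and put $P_w:=E_w^{\mathfrak{n}}$. This is the description of invariant differential operators by singular vectors used in \cite{FF}. Evaluation at zero, $c_{-1}:f\partial\mapsto f(0)$, belongs to $P_1(1)$. It defines a homomorphism of algebras and of $L$-modules
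\begin{displaymath}
\sigma:\Sym L\to\bigoplus_{w\geq0}P_w.
\end{displaymath}
Let $J=\bigoplus_wJ_w$ be its kernel. By \eqref{alt} we have $D\in J_2$ and $g\in J_1$. Let $J'\subseteq J$ be the ideal generated by all values of $D$ and $g$. By translation invariance, $J_1$ consists of the multilinear Lie identities of $\W$. Note that $J'_1$ is a Lie ideal, since $\ad x$ is a derivation.

Let $\Wr$ be the Wronskian of $f_1,f_2,f_3\in\Bbbk[t]$. Put $h_1:=f_2f_3'-f_2'f_3$ and define $h_2,h_3$ cyclically. Then $\sum f_ih_i=\sum f_i'h_i=\sum f_ih_i'=0$ and $\sum f_ih_i''=-\sum f_i'h_i'=\Wr$. Consequently,
\begin{equation}\label{wronskian}
\begin{split}
s_3\big(\pi_\lambda(f_1\partial),\pi_\lambda(f_2\partial),\pi_\lambda(f_3\partial)\big)
&=\sum_i(f_i\partial+\lambda f_i')(h_i\partial+\lambda h_i')\\
&=\lambda(1-\lambda)\Wr.
\end{split}
\end{equation}
In particular, $\Wr:\Lambda^3\W\to\Bbbk[t]$ is $\W$-equivariant, so its value at zero lies in $P_0(3)$. This defines a morphism $\omega:\Lambda^3L\to P_0$.

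\begin{theorem}\label{thmsymb}
\begin{enumerate}[$($a$)$]
\item\label{symb.1} The map $\sigma:\Sym^wL\to P_w$ is surjective for all $w\geq1$, and $J=J'$.
\item\label{symb.2} We have $P_0=\Bbbk\oplus\mathrm{im}\,\omega$, and the $L$-module $\ker\omega$ is generated in degrees at most $10$.
\end{enumerate}
\end{theorem}

The equality $J=J'$ will be reduced to the following special cases.

\begin{lemma}\label{lemalt}
\begin{enumerate}[$($a$)$]
\item\label{alt.1} An element of $J_1(n)$ alternating in $n-1$ variables belongs to $J'$.
\item\label{alt.2} An element of $L(6)$ alternating in $x_1,\dots,x_4$ and in $x_5,x_6$ belongs to $J'$.
\item\label{alt.3} An element of $J_2(n)$ alternating in $n-2$ variables belongs to $J'$.
\end{enumerate}
\end{lemma}

\begin{proof}
As usual, we replace each set of alternating variables by one odd variable. Let $a$ be odd, $\delta:=\ad a$ and $h:=\frac12[a,a]$. Then $\delta^2=\ad h$ and $[a,h]=0$. All congruences are modulo $J'$. We have $(\ad u)^4v\equiv0$ for every odd Lie element $u$ and every Lie element $v$.

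The element in claim \eqref{alt.1} is a multiple of $\delta^{n-1}y$, which lies in $J'$ for $n\geq5$. The adjoint action of $\W$ is given by $\pi_{-1}$, so $\delta^3y\notin J$ by \eqref{wronskian}. Hence $\delta^ky\notin J$ for $k\leq3$, and the claim follows.

For claim \eqref{alt.2} let $b$ be a second odd variable. The space in question is spanned by $[b,\delta^4b]$, $[\delta b,\delta^3b]$ and $[\delta^2b,\delta^2b]$. The first element lies in $J'$. So does the third, because
\begin{displaymath}
\delta^4[b,b]=2[b,\delta^4b]+2[\delta^2b,\delta^2b].
\end{displaymath}
Linearizing $(\ad[a,a])^2\equiv0$ gives $\ad h\ad(\delta b)+\ad(\delta b)\ad h\equiv0$. Applying this to the even element $\delta b$, we get $[\delta b,\delta^3b]\equiv0$.

For claim \eqref{alt.3} put $k:=n-2$, let $y,z$ be the two remaining (even) variables, and set $y_i:=\delta^iy$, $z_i:=\delta^iz$ and $\mu_i:=y_iz_{k-i}$. The relevant component of $\Sym^2L$ is spanned by the $\mu_i$ and by elements $a[y_i,z_j]$ and $h[y_i,z_j]$. With signs, the relation $D\equiv0$ reads
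\begin{equation}\label{superD}
u[v,v']\equiv(-1)^{|u||v|}v[u,v']-[u,v]v'.
\end{equation}
Choosing $j$ in each formula so that the degree in $a$ is $k$, we obtain
\begin{equation}\label{elim}
a[y_i,z_j]\equiv(-1)^i\mu_i-\mu_{i+1},\qquad h[y_i,z_j]\equiv\mu_i-\mu_{i+2}.
\end{equation}
Thus the $\mu_i$ span our component modulo $J'$.

Taking $u=v=a$ in \eqref{superD} gives $a\,\delta v'\equiv-hv'$. For $v'=[y_i,z_j]$, formulae \eqref{elim} turn this into
\begin{displaymath}
\mu_{i+2}\equiv\mu_i-(-1)^i\mu_{i+1}\qquad(0\leq i\leq k-2).
\end{displaymath}
So all $\mu_i$ are expressed through $\mu_0$ and $\mu_1$. As far as these elements are defined, $\mu_2\equiv\mu_0-\mu_1$, $\mu_3\equiv\mu_0$ and $\mu_4\equiv-\mu_1$.

Taking $u=a$ and $v=h$ gives $a\,\delta^2v'\equiv h\,\delta v'$. Since also $a\,\delta^2v'\equiv-h\,\delta v'$, we get $h\,\delta v'\equiv0$. For $k\geq3$ and $v'=[y,z_{k-3}]$ this says $\mu_1-\mu_3+\mu_0-\mu_2\equiv0$, that is, $\mu_0\equiv2\mu_1$.

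If $k\geq4$, then $\mu_4\equiv0$, and the whole component lies in $J'$. If $k=0$ or $k=3$, it is spanned modulo $J'$ by $\mu_0=y\,\delta^kz$, which is not in $J$. If $k=1$ or $k=2$, it is spanned by $\mu_0$ and $\mu_k$, and these are independent modulo $J$. Indeed, substitute $\mathtt{l}_{-1}$ (for $k=1$) or $\mathtt{l}_{-1},\mathtt{l}_0$ (for $k=2$) for the alternating variables. At $(y,z)=(\mathtt{l}_0,\mathtt{l}_{-1})$ the form $\sigma(\mu_0)$ vanishes and $\sigma(\mu_k)$ does not, while at $(\mathtt{l}_{-1},\mathtt{l}_0)$ the opposite holds.
\end{proof}

\section{The Koszul complex}\label{s3}

Let $V$ be an ordinary vector space with basis $v_1,\dots,v_N$. Put $\widetilde V:=\bigoplus_{k\geq1}\Lambda^kV$, with $\Lambda^kV$ in homological degree $k-1$. It has the basis $v_I$, where $\varnothing\neq I\subseteq\{1,\dots,N\}$. The free graded Lie algebra $L(\widetilde V)$ carries a differential
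\begin{displaymath}
dv_I=\tfrac12\sum_{I=I'\sqcup I''}\pm[v_{I'},v_{I''}]
\end{displaymath}
for which the inclusion $V\to L(\widetilde V)$ is a quasi-isomorphism of complexes. This is Quillen's resolution of the abelian Lie algebra $V$, and the statement is equivalent to Koszulity of $L$, see \cite{Qu,LV}.

For an $L$-module $M$ let $K(M):=M(\widetilde V)$. Its differential applies $d$ to one argument and then performs the resulting substitution in $M$. The functor $K$ is exact and commutes with tensor products. We write $\Tor_j(M)$ for $H_j(K(M))$, a polynomial functor of $V$.

By construction, $\Tor_0(M)$ is the quotient of $M$ by all values in which at least one bracket has been substituted. It is therefore the space of minimal generators of $M$. It contains the lowest nonzero component of $M$, so it vanishes only for $M=0$. Further, $K(\Sym^pL)$ and $K(\Lambda^pL)$ are quasi-isomorphic to $\Sym^pV$ and $\Lambda^pV$. Hence, if $F$ is one of these two $L$-modules and $F'\subseteq F$ is a submodule with $F'(p)=0$, the long exact sequence shows that
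\begin{equation}\label{relations}
\Tor_0(F')\text{ is a quotient of }\Tor_1(F/F').
\end{equation}

\begin{lemma}\label{lemnak}
Let $M_\bullet$ be a complex of $L$-modules such that each $M_\bullet(n)$ is bounded. If, for every $V$, the total complex of $K(M_\bullet)$ has no homology in degrees less than $r$, then neither has $M_\bullet$.
\end{lemma}

\begin{proof}
Fix $n$ and factor out all components of degree greater than $n$. This does not change $K$ in polynomial degrees at most $n$, and makes the complex bounded. If $H_j(M_\bullet)$ is now its lowest nonzero homology, then $H_j(K(M_\bullet))=\Tor_0(H_j(M_\bullet))$. This is nonzero in some polynomial degree at most $n$, so $j\geq r$.
\end{proof}

Place the Chevalley--Eilenberg complex $\Lambda^\bullet(\mathfrak{n}^*)\otimes E$, with $\mathfrak{n}^*$ the graded dual, in nonpositive homological degrees. Let $C$ be the total complex obtained by applying $K$ to it. Then $C$ is the free graded commutative algebra on generators
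\begin{displaymath}
c_i^I:=c_i\otimes v_I\quad(I\neq\varnothing,\ i\geq-1),\qquad c_i^{\varnothing}\in\mathfrak{n}^*\quad(i\geq1).
\end{displaymath}
Its differential is the derivation given by
\begin{equation}\label{diff}
dc_i^I=\tfrac12\sum_{i'+i''=i}\ \sum_{I=I'\sqcup I''}\pm(i''-i')\,c_{i'}^{I'}c_{i''}^{I''},
\end{equation}
where $c_{-1}^\varnothing=c_0^\varnothing=0$. Terms with $I'$ or $I''$ empty come from the Chevalley--Eilenberg differential, and the others come from $K$. Interchanging the two factors gives equal terms, and nothing else about the signs will be needed.

We give $c_i^I$ the {\em degree} $|I|$, the {\em weight} $-i$, the {\em homological degree} $|I|-1$ and the {\em order} $i+1$. An element of degree $n$, weight $w$ and homological degree $j$ then has order $n-w-j$. The degree is refined by the {\em multidegree} in $\mathbb{Z}^N$ coming from the diagonal torus of $GL(V)$. The differential preserves multidegree and weight and raises the order by one. We write $C_w$ for the subcomplex of weight $w$.

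Define the {\em excess} of a generator as its homological degree minus its weight, that is, $|I|+i-1$. The only generators of negative excess are
\begin{displaymath}
\xi_p:=c_{-1}^{\{p\}}=\sigma(v_p).
\end{displaymath}
They are even, have order zero, and satisfy $d\xi_p=0$. The generators of excess zero are
\begin{displaymath}
e_{pr}:=c_{-1}^{\{p,r\}},\qquad \eta_p:=c_0^{\{p\}},\qquad \gamma:=c_1^\varnothing.
\end{displaymath}
Among these the $\eta_p$ are even and the rest are odd.

\section{Localization}\label{s4}

When graded by order, $C$ is a complex of free modules over $R:=\Bbbk[\xi_1,\dots,\xi_N]$. We estimate its homology by local cohomology, as in the theory of Castelnuovo--Mumford regularity. Recall that the \v{C}ech complex
\begin{displaymath}
\check R:\quad R\to\bigoplus_pR[\xi_p^{-1}]\to\dots\to R[\xi_1^{-1},\dots,\xi_N^{-1}]
\end{displaymath}
computes local cohomology at the origin, see \cite[Appendix~1]{Ei}. Its only cohomology lies in degree $N$ and equals
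\begin{displaymath}
R^-:=(\xi_1\cdots\xi_N)^{-1}\Bbbk[\xi_1^{-1},\dots,\xi_N^{-1}]\cong(\det V)^{-1}\otimes\Sym(V^*).
\end{displaymath}

Put $C^-:=R^-\otimes_RC$. A {\em monomial} of $C^-$ is the product of $(\xi_1\cdots\xi_N)^{-1}$ with a monomial in the $\xi_p^{-1}$ and the generators other than the $\xi_p$. Its {\em excess} is the total excess of the second factor, where $\xi_p^{-1}$ has excess $1$. This number is nonnegative, and
\begin{equation}\label{excess}
\text{monomials of $C^-_w$ of homological degree $j+N$ have excess $j-w$.}
\end{equation}

We will use the following leading term argument twice. Suppose that $d$ raises the exponent of some even variable by at most one, and let $d_+$ be the part of $d$ which raises it. If $d_+$ has no homology at some finite dimensional term of the complex, then $d$ has none there either. Indeed, the leading term of a cycle is a $d_+$-cycle, so it can be removed by subtracting a boundary.

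\begin{lemma}\label{lemloc}
If $N\leq n-w-j$, then the degree $n$ component of $H_j(C_w)$ is a quotient of the degree $n$ component of $H_{j+N}(C^-_w)$ as a $GL(V)$-module. In particular, it is zero if in addition $j<w$.
\end{lemma}

\begin{proof}
We first show that the homology of $C[\xi_1^{-1}]$ is concentrated in order zero. For fixed multidegree and weight this complex is finite dimensional. Indeed, the number of factors $c_i^I$ with $I\not\subseteq\{1\}$ is bounded. Moreover, the first coordinate of the multidegree minus the weight is zero on $\xi_1^{\pm1}$, is positive on all other $c_i^I$ with $I\subseteq\{1\}$, and is at least $i$ on any $c_i^I$.

By \eqref{diff}, the part of $d$ raising the exponent of $\xi_1$ is given by
\begin{displaymath}
d_+c_i^{I\cup\{1\}}=\pm(i+2)\,\xi_1c_{i+1}^I,\qquad d_+c_i^I=0\qquad(1\notin I).
\end{displaymath}
Thus $d_+$ splits all generators into pairs, except for $\xi_1$ and the $c_{-1}^I$ with $1\notin I$. In characteristic zero, the free algebra over $\Bbbk[\xi_1^{\pm1}]$ on such a pair has homology $\Bbbk[\xi_1^{\pm1}]$. The unpaired generators have order zero, which proves our assertion. By symmetry and exactness of localization, it also holds after inverting any nonempty set of the $\xi_p$.

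Now grade $\check R\otimes_RC$ by the sum of the \v{C}ech degree and the order. By the above, the kernel of the projection $\check R\otimes_RC\to C$ has cohomology only in degrees $1,\dots,N$. So the projection is surjective on cohomology in each degree $m\geq N$. As $C$ is free over $R$, the cohomology of $\check R\otimes_RC$ in degree $m$ is that of $C^-$ in order $m-N$. The resulting surjection is the canonical map from local cohomology, so it is $GL(V)$-equivariant. Take $m=n-w-j$. The last claim follows from \eqref{excess}.
\end{proof}

\begin{lemma}\label{lemrow}
Let $w\geq0$ and let $\nu$ be a partition of $n>0$ which occurs in $H_j(C_w)$. If $\ell(\nu)\leq n-w-j$, then $\nu_1\leq\ell(\nu)+j-w-2$.
\end{lemma}

\begin{proof}
Take $N=\ell(\nu)$ and extend $d$ to $C^-[\eta_1^{-1}]$ by the Leibniz rule. We claim that this complex is acyclic in weight $w$. Its terms of fixed multidegree, weight and homological degree are finite dimensional: the excess is fixed, $e_{pr}$ and $\gamma$ are odd, and the exponents of the $\eta_p$ are determined by the other factors. The part of $d$ raising the exponent of $\eta_1$ is given by
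\begin{displaymath}
d_+c_i^{I\cup\{1\}}=\pm i\,\eta_1c_i^I,\qquad d_+c_i^I=0\qquad(1\notin I).
\end{displaymath}
With respect to $d_+$, the complex is the tensor product of the following factors, all with scalars extended to $\Bbbk[\eta_1^{\pm1}]$:
\begin{itemize}
\item $\xi_1^{-1}\Bbbk[\xi_1^{-1}]$, which has only negative weights;
\item for each $p>1$, the complex $\xi_p^{-1}\Bbbk[\xi_p^{-1}]\otimes\Lambda(e_{1p})$ with $d_+e_{1p}=\pm\eta_1\xi_p$, whose homology is spanned by the element $\xi_p^{-1}e_{1p}$ of weight zero;
\item the free algebra on the $c_0^I\neq\eta_1$, which has weight zero;
\item the free algebras on the remaining pairs $c_i^{I\cup\{1\}},c_i^I$ with $i\neq0$, whose homology is spanned by $1$.
\end{itemize}
So all homology of $d_+$ has negative weight, and the claim follows.

Consider a monomial of $C^-[\eta_1^{-1}]$ of multidegree $\nu$, weight $w$ and homological degree at most $j+N+1$. By \eqref{excess}, it has at most $j-w+1$ factors of positive excess. Hence its factors other than $\eta_1^{\pm1}$ contribute at most
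\begin{displaymath}
-1+(N-1)+(j-w+1)=N+j-w-1
\end{displaymath}
to the first coordinate of the multidegree. Here the first two summands account for $(\xi_1\cdots\xi_N)^{-1}$ and for the $e_{1p}$. If $\nu_1\geq N+j-w-1$, the exponent of $\eta_1$ is therefore nonnegative. In that case $C^-_w$ agrees with its localization in multidegree $\nu$ and homological degrees at most $j+N+1$. So $H_{j+N}(C^-_w)$ vanishes in multidegree $\nu$, contradicting Lemma~\ref{lemloc}.
\end{proof}

Let $T_w:=\bigoplus_{p\geq0}\Lambda^pV\otimes C_{w-p}$ be the weight $w$ part of the Koszul complex of $\xi_1,\dots,\xi_N$ acting on $C$, with $\Lambda^pV$ in homological degree $p$. For $r\geq0$, let $T_{w,r}$ be the subcomplex formed by the terms with $p\leq r$.

\begin{proposition}\label{propvan}
\begin{enumerate}[$($a$)$]
\item\label{van.1} $H_j(C_w)=0$ for $j<\min(w,0)$.
\item\label{van.2} $H_j(T_{w,r})=0$ for $j<\min(w-1,r)$.
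\item\label{van.3} For $w\geq0$, the inclusion $K(P_w)\to C_w$ is a quasi-isomorphism. In particular, $\Tor_j(P_w)=H_j(C_w)$.
\end{enumerate}
\end{proposition}

\begin{proof}
Let $w\leq0$ and $j<w$. The degree $n$ component of the functor $H_j(C_w)$ is detected by $N=n$, and $n\leq n-w-j$. So claim \eqref{van.1} for $w\leq0$ follows from Lemma~\ref{lemloc}.

Suppose that claim \eqref{van.1} holds for all weights less than $w$. Since $C$ is free over $R$, the complex $T_w$ is quasi-isomorphic to the weight $w$ part of $C/(\xi_1,\dots,\xi_N)$. The latter lies in homological degrees at least $w$, because its generators have nonnegative excess. The quotient $T_w/T_{w,r}$ is filtered by the complexes $\Lambda^pV\otimes C_{w-p}$ with $p>r$. Their homology lies in degrees at least
\begin{displaymath}
p+\min(w-p,0)\geq\min(w,r+1).
\end{displaymath}
The long exact sequence now gives claim \eqref{van.2} for $w$. As $T_{w,0}=C_w$, for $w\geq1$ this includes claim \eqref{van.1}. Both claims follow by induction.

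For $w\geq0$, claim \eqref{van.1} and Lemma~\ref{lemnak} show that $H^i(\mathfrak{n},E)$ vanishes in weight $w$ for all $i>0$. Since $K$ is exact, claim \eqref{van.3} follows.
\end{proof}

\section{Proof of Theorem~\ref{thmsymb}}\label{s5}

We use Proposition~\ref{propvan}\eqref{van.3} throughout, and $\nu$ always denotes a partition of $n$. We also need Littlewood's formula, see \cite[Section~I.5, Example~9]{Ma}. It says that the simple summands of $\Lambda^r(\Lambda^2V)$ have the highest weights
\begin{equation}\label{plethysm}
\kappa(\mathbf{a})=(a_1-1,\dots,a_s-1\mid a_1,\dots,a_s)
\end{equation}
in Frobenius notation, where $N>a_1>\dots>a_s\geq1$ and $\sum a_i=r$. The first row of $\kappa(\mathbf{a})$ has length $a_1$ and the first column has length $a_1+1$. The second column has length $a_2+2$ if $s\geq2$, and at most $1$ otherwise.

{\em Weight one.} By Lemma~\ref{lemloc} with $N=\ell(\nu)$, only partitions $(1^n)$ can occur in $\Tor_0(P_1)$. By \eqref{alt}, the alternating elements of $E_1$ are the multiples of $\sigma(x_1)$ and of $\sigma([x_1,x_2])$. Hence $\sigma:L\to P_1$ is surjective.

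Suppose that $\nu$ occurs in $\Tor_1(P_1)$ and $\ell(\nu)\leq n-2$. Apply Lemma~\ref{lemloc} with $N=n-2$. The relevant monomials of $C^-$ have excess zero. If such a monomial has $k$ factors $\eta_p$ and $\varepsilon$ factors $\gamma$, then, having weight one, it has $N+1+\varepsilon$ factors $e_{pr}$. Its degree is $N+2+2\varepsilon+k$, which forces $\varepsilon=k=0$. Thus these monomials span
\begin{displaymath}
(\det V)^{-1}\otimes\Lambda^{N+1}(\Lambda^2V).
\end{displaymath}
It follows that $\nu+(1^N)=\kappa(\mathbf{a})$ with $a_1=N-1$, and therefore $\mathbf{a}=(N-1,2)$. So $N\geq4$, $\ell(\nu)=4$ and $\nu_1=N-2$. Lemma~\ref{lemrow} gives $\nu_1\leq2$, whence $\nu=(2,2,1,1)$.

If $J_1\neq J_1'$, take $\nu$ occurring in the lowest nonzero component of $J_1/J_1'$. By \eqref{relations} it occurs in $\Tor_1(P_1)$, so either $\ell(\nu)\geq n-1$ or $\nu=(2,2,1,1)$. The simple $S_n$-module of shape $\nu$ contains a nonzero vector alternating in the variables of each column of a tableau. This contradicts Lemma~\ref{lemalt}\eqref{alt.1} or \eqref{alt.2}. Hence $J_1=J_1'$.

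{\em Weights at least two.} Consider the Koszul complexes of $L$-modules
\begin{gather*}
L\otimes P_{w-1}\to P_w\qquad(w\geq2),\\
\Lambda^2L\otimes P_{w-2}\to L\otimes P_{w-1}\to P_w\qquad(w\geq3).
\end{gather*}
The quasi-isomorphisms $V\to K(L)$ and $K(P_i)\to C_i$ are compatible with multiplication. So $K$ takes these complexes to complexes quasi-isomorphic to $T_{w,1}$ and $T_{w,2}$. By Proposition~\ref{propvan}\eqref{van.2} and Lemma~\ref{lemnak}, the first map is surjective and the second complex is exact in the middle. By induction, $\sigma:\Sym^wL\to P_w$ is surjective for all $w\geq1$.

By Lemma~\ref{lemloc}, every $\nu$ occurring in $\Tor_1(P_2)$ satisfies $\ell(\nu)\geq n-2$. As in weight one, \eqref{relations} and Lemma~\ref{lemalt}\eqref{alt.3} give $J_2=J_2'$.

Let $w\geq3$ and lift $f\in J_w$ to $\tilde f\in L\otimes\Sym^{w-1}L$. The image of $\tilde f$ in $L\otimes P_{w-1}$ comes from $\Lambda^2L\otimes P_{w-2}$, and hence from $\Lambda^2L\otimes\Sym^{w-2}L$. Subtracting the corresponding boundary, we obtain a lift of $f$ lying in $L\otimes J_{w-1}$. Thus $J_w=L\cdot J_{w-1}$. This completes the proof of claim \eqref{symb.1}.

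{\em Weight zero.} Let $\nu$ occur in $\Tor_0(P_0)$, with $n>0$ and $\ell:=\ell(\nu)$. Lemma~\ref{lemrow} and \eqref{shape} give
\begin{displaymath}
\ell-2\geq\nu_1\geq\sum_{i\geq3}(i-2)\nu_i\geq\binom{\ell-1}{2}.
\end{displaymath}
As $\nu_1\geq1$, this forces $\nu=(1,1,1)$. The Wronskian spans the alternating part of $E_0(3)$, so $P_0=\Bbbk\oplus\mathrm{im}\,\omega$.

By \eqref{relations}, it remains to show that no $\nu$ with $n\geq11$ occurs in $\Tor_1(P_0)$. Suppose that one does. The term of homological degree one in $K(P_0)$ has one argument in $\Lambda^2V$ and all others in $V$. So if $\nu=(1^n)$, then $P_0(n-1)$ has a nonzero element alternating in $n-2$ variables, contrary to \eqref{alt}. Hence $\ell:=\ell(\nu)\leq n-1$, and Lemma~\ref{lemrow} gives
\begin{equation}\label{rowzero}
\nu_1\leq\ell-1.
\end{equation}

Apply Lemma~\ref{lemloc} with $N=n-1$. The relevant monomials have excess one, and their degree minus twice their weight equals $N+1$. To this quantity $(\xi_1\cdots\xi_N)^{-1}$ contributes $N$, each further $\xi_p^{-1}$ contributes $1$, and $c_i^I$ contributes $|I|+2i$. So the factor of excess one is either some $\xi_p^{-1}$ or some $c_{-1}^I$ with $|I|=3$, and all remaining factors are among the $e_{pr}$. Therefore $\rho:=\nu+(1^N)$ is a highest weight of
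\begin{displaymath}
V^*\otimes\Lambda^{N+1}(\Lambda^2V)\quad\text{or of}\quad\Lambda^3V\otimes\Lambda^{N-1}(\Lambda^2V).
\end{displaymath}
The first two columns of $\rho$ have lengths $N$ and $\ell$. We use \eqref{plethysm} and Pieri's rule.

In the first case, $\rho$ is obtained by removing a box from $\kappa(N-1,2)$. Then $\ell\leq4$ and $\nu_1\geq N-3$.

In the second case, $\rho$ is obtained by adding three boxes to some $\kappa(\mathbf{a})$ with $\sum a_i=N-1$. Let $k\leq3$ of them lie in the first column. Then $a_1=N-1-k$ and $a_2+\dots+a_s=k$. Hence $\ell\leq(k+2)+(3-k)=5$ and $\nu_1\geq a_1-1\geq N-5$.

In both cases \eqref{rowzero} gives $N\leq9$, that is, $n\leq10$. This contradiction proves claim \eqref{symb.2}.\qed

\section{Proof of Theorem~\ref{thmmain}}\label{s6}

In characteristic zero it is enough to consider multilinear polynomials. Let $U_w\subseteq U$ be the span of products of at most $w$ Lie elements, so that $U_w/U_{w-1}=\Sym^wL$ by the PBW theorem. Under $\pi_\lambda$, an element $f\in U_w$ with leading term $\bar f\in\Sym^wL$ takes values in differential operators of order at most $w$. The coefficient of $\partial^w$, evaluated at $t=0$, is $\sigma(\bar f)$. Hence, by Theorem~\ref{thmsymb}\eqref{symb.1}, if this coefficient vanishes and $w\geq1$, then $f$ is congruent modulo $U_{w-1}$ to a linear combination of products
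\begin{equation}\label{products}
s_3(u_1,u_2,u_3)\,u_4\cdots u_{w+1}\quad\text{and}\quad g(u_1,\dots,u_5)\,u_6\cdots u_{w+4}.
\end{equation}
Here the $u_i$ are Lie elements, and products of the first kind appear only for $w\geq2$. We have used that $s_3\in U_2$ has leading term $D$.

Let $\lambda\in\{0,1\}$. Then $s_3$ is an identity by \eqref{wronskian}. Moreover, $g$ is its consequence. Indeed, for odd $a$ and even $y$ the identity $s_3$ gives $a^3=0$ and $a^2y-aya+ya^2=0$. Multiplying the latter by $a^2$ on the right gives $a^2ya^2=0$, and so
\begin{displaymath}
(\ad a)^4y=a^4y-2a^2ya^2+ya^4=0.
\end{displaymath}
Thus all products \eqref{products} are consequences of $s_3$. Modulo such consequences, any identity in $U_w$ is congruent to an identity in $U_{w-1}$. Since $U_0=\Bbbk$ contains no nonzero identity, claim \eqref{main.1} follows.

Now let $\lambda\notin\{0,1\}$. For $\varphi\in\Bbbk[t]$ and $Y\in\W$ we have
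\begin{displaymath}
\pi_\lambda(\varphi Y)=(1-\lambda)\varphi\,\pi_\lambda(Y)+\lambda\,\pi_\lambda(Y)\,\varphi.
\end{displaymath}
By \eqref{wronskian}, the polynomial $s_3(\ad x_1,\ad x_2,\ad x_3)$ acts on $\W$ as multiplication by $-2\Wr$. Taking $\varphi=\Wr$ and using \eqref{wronskian} again, we see that $q_\lambda$ is an identity of $\pi_\lambda$.

Let $Z\subseteq U$ be the image of the morphism $\Lambda^3L\to U$ given by $s_3$. By Theorem~\ref{thmsymb}\eqref{symb.2}, we can choose a finite set of generators of $\ker\omega$ of degree at most $10$. Let $\Omega$ be its image in $Z$. By \eqref{wronskian} and translation invariance, the identities of $\pi_\lambda$ which lie in $\Bbbk+Z$ are exactly the linear combinations of values of elements of $\Omega$.

Let $B$ be the quotient of $U$ by the consequences of $\Omega\cup\{g,q_\lambda\}$, and let $B_w$ be the image of $U_w+Z$ in $B$. Then $B_0\cong P_0$, and $B_0$ contains no nonzero identity. In $B$ we have
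\begin{displaymath}
s_3\,y=-\lambda[y,s_3]-\tfrac12\lambda(1-\lambda)\,s_3(\ad x_1,\ad x_2,\ad x_3)(y).
\end{displaymath}
As $[y,s_3]\in Z$, the right hand side lies in $B_1$. Therefore $B_wL\subseteq B_{w+1}$ for all $w\geq0$. The products \eqref{products} of the first kind thus lie in $B_{w-2}$, and those of the second kind vanish in $B$.

Elements of $Z$ give operators of order zero. It follows that, for $w\geq1$, taking the coefficient of $\partial^w$ at $t=0$ defines an isomorphism
\begin{equation}\label{graded}
B_w/B_{w-1}\cong P_w.
\end{equation}
So any identity in $B$ lies in $B_0$ and is zero. This proves claim \eqref{main.2}.

For claim \eqref{main.3} we first treat one value of $\lambda$.

\begin{lemma}\label{lemadj}
The polynomial $q_{-1}$ is a basis of the identities of $\pi_{-1}$.
\end{lemma}

\begin{proof}
The standard isomorphism $U(n)\to L(n+1)$, which sends $f$ to $f(\ad x_1,\dots,\ad x_n)(y)$, takes the identities of $\pi_{-1}$ onto $J_1(n+1)$. This space is spanned by values of $g$. In each such value $y$ occurs in one of the five arguments, and that argument is obtained from $y$ by the adjoint action of some $v\in U$. Hence each identity is a sum of terms $f(u_1,\dots,u_4)v$, where the $u_i$ are Lie elements and $f$ is an identity of degree four.

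The space $J_1(5)$ is spanned by five permutations of $g$. Their alternating sum vanishes, because $(\ad a)^4a=0$ for odd $a$. So the multilinear identities of degree four form a space of dimension at most four. On the other hand, with $a$ standing for the three alternating variables,
\begin{displaymath}
q_{-1}=2a^3y+2a^2ya+2aya^2-4ya^3,\qquad s_4=a^3y-a^2ya+aya^2-ya^3.
\end{displaymath}
Thus $q_{-1}$ is not proportional to $s_4$. Its complete alternation is nonzero, since $2-2+2+4\neq0$. The $S_4$-module generated by $q_{-1}$ therefore contains both $(2,1,1)$ and $(1^4)$, and has dimension four.
\end{proof}

Fix $n\leq10$. By \eqref{graded} and $B_0\cong P_0$, the dimension of the space of multilinear identities of $\pi_\lambda$ of degree $n$ is the same for all $\lambda\notin\{0,1\}$. Its subspace of consequences of $q_\lambda$ is spanned by finitely many vectors which depend polynomially on $\lambda$. By Lemma~\ref{lemadj}, these vectors span the whole space for $\lambda=-1$. Hence they do so for all but finitely many $\lambda$. Together with claim \eqref{main.2}, this proves claim \eqref{main.3}.\qed
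\vspace{2mm}

We have not determined the exceptional set in Theorem~\ref{thmmain}\eqref{main.3}. Besides $0$ and $1$, it contains $\frac12$. Indeed, $s_4$ is an identity of every $\pi_\lambda$ by \eqref{alt}, whereas the complete alternation of $q_\lambda$ is a constant multiple of $(1-2\lambda)s_4$.

\end{document}
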